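\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newcommand\R{\mathbb{R}}
\newcommand\ee{\varepsilon}
\newcommand\cvd{\hfill$\blacksquare$\medbreak}
\newcommand\proof{\noindent{\it Proof. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\title{Resonance and the planar $L_p$ dual Minkowski problem for $p<0<q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the exponents $p<0<q$ for which the planar $L_p$ dual Minkowski problem is solvable for all smooth positive data, with no symmetry assumption. Away from the curve $1/q-1/p=1$, every continuous positive density is admissible. On this curve, every positive $C^1$ density is admissible if $q<2$, while for each $q\geq2$ we exhibit a real analytic one which is not. The problem is treated as a singular periodic equation at resonance, and a Landesman-Lazer condition is obtained for critical exponents.
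\end{abstract}

\section{Introduction}\label{intro}

This paper is about the singular differential equation
\begin{equation}\label{eq}
g(\varphi)\,u^{1-p}\,(u^2+u'^2)^{\frac{q-2}{2}}\,(u''+u)=f(t)\,,
\qquad \varphi=t+\arctan\frac{u'}{u}\,,
\end{equation}
where $f$ and $g$ are positive and $2\pi$-periodic. By a {\em solution} we always mean a positive $2\pi$-periodic function of class $C^2$. We first prove two existence theorems for a general weight $g$. Then, in Section~\ref{seccrit}, we settle the remaining exponents in the Euclidean case $g\equiv1$.

\medbreak

A solution of~\eqref{eq} is the support function of a strictly convex body $K\subset\R^2$ with the origin in its interior, and $\varphi$ is the polar angle of the boundary point with outer normal $(\cos t,\sin t)$. If $g=\rho_Q^{2-q}$, where $\rho_Q$ is the radial function of a star body $Q$, the equation says that the $(p,q)$-th dual curvature measure of $K$ relative to $Q$ is $\frac12 f\,dt$. Finding $K$ is the {\em $L_p$ dual Minkowski problem} of Lutwak, Yang and Zhang~\cite{LYZ}. It contains the $L_p$ Minkowski problem ($q=2$) and the dual Minkowski problem of~\cite{HLYZ} ($p=0$).

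For $p>0$ there is a broad existence theory (see e.g.~\cite{BF,CL2,HZ}), and the planar case $p=0<q$ was solved by Chen and Li~\cite{CL}. In the quadrant $p<0<q$ the known results, for $g\equiv1$, depend on the number
$$
\sigma=\frac1q-\frac1p\,.
$$
\begin{itemize}
\item If $\sigma>1$ ({\em subcritical case}), solutions exist for $q=2$ (cf.~\cite{CW}) and for even data (cf.~\cite{CCL}; see also~\cite{JWWu} for symmetric data). Without symmetry, Sheng and Xia~\cite{SX} obtained existence in a part of this region.
\item If $\sigma<1$ ({\em supercritical case}), existence theorems have been proved in every dimension by Guang, Li and Wang~\cite{GLW1,GLW2}, by means of curvature flows and a topological argument.
\item If $\sigma=1$ ({\em critical case}), the point $(p,q)=(-2,2)$ is the centroaffine problem. There one has an obstruction of Kazdan-Warner type and sufficient conditions of degree type (cf.~\cite{ACW,CW,JWW}).
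\end{itemize}
To our knowledge, solvability for all positive data has remained open in the rest of the subcritical region, and on the critical curve when $q\neq2$. We answer both questions. Our standing assumption is the following.

\begin{itemize}
\item[{\bf (A)}] {\sl The exponents satisfy $p<0<q$, and $f,g:\R\to(0,+\infty)$ are continuous and $2\pi$-periodic.}
\end{itemize}

\noindent Throughout the paper we write $a=-p>0$, so that $\sigma=1/a+1/q$.

\begin{theorem}\label{main}
Assume {\bf (A)} and $\sigma\neq1$. Then equation~\eqref{eq} has at least one solution. Moreover, there is a constant $C$ such that every solution satisfies $1/C\leq u\leq C$.
\end{theorem}

On the critical curve the data come into play. We consider the half of the curve where $1<a<2$; the other half is related to it by polarity.

\begin{itemize}
\item[{\bf (H)}] {\sl One has $\sigma=1$ and $q>2$, and $f,g$ are of class $C^1$.}
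\end{itemize}

\noindent Under this hypothesis we define
$$
b(\tau)=\int_0^\pi\big[(2-a)f(\tau+\theta)\sin\theta-f'(\tau+\theta)\cos\theta\big]\sin^{1-a}\theta\,d\theta\,.
$$

\begin{theorem}\label{main2}
Assume {\bf (A)}, {\bf (H)} and the Landesman-Lazer condition
\begin{equation}\label{LL}
g\big(\tau+\tfrac\pi2\big)^{a-1}\,b(\tau)+g\big(\tau-\tfrac\pi2\big)^{a-1}\,b(\tau+\pi)>0\quad\text{for every }\tau\in\R\,.
\end{equation}
Then the conclusions of Theorem~\ref{main} hold.
\end{theorem}

Together with the results of Section~\ref{seccrit}, these theorems give the complete picture for the Euclidean problem.

\begin{theorem}\label{class}
Let $p<0<q$ and $g\equiv1$. Equation~\eqref{eq} has a solution for every positive $2\pi$-periodic $f\in C^\infty$ if and only if $\sigma\neq1$ or $q<2$.
\end{theorem}

So only half of the critical curve is exceptional. The supercritical part of Theorem~\ref{main} overlaps with~\cite{GLW1,GLW2}; the proof given here is elementary and also yields the a priori bound.

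\medbreak

Let us explain where the method comes from. For $q=2$ and $g\equiv1$, the equation reads $u''+u-f(t)u^{-1-a}=0$. It has a repulsive singularity, and its linear part sits exactly at one of the resonant values found in~\cite{dPMM}. Singular equations at resonance were studied by Sfecci~\cite{S}, whose scheme we follow. The singularity acts as a wall, and a solution which is large on one lap is large on the following ones. After normalization it converges to a bouncing solution of the linear equation, which has to be excluded by a sign condition.

The Landesman-Lazer integrals of~\cite{S} vanish in our case, because $f(t)u^{-1-a}\to0$ as $u\to+\infty$. We therefore use a second normalization, at the scale of the bounce, and compute the time gained or lost there. For constant data this amounts to the asymptotics of the period function, studied in~\cite{Andrews,LW}. The function $b$ plays the role of the singular integral used in~\cite{ACW,JWW} at $(p,q)=(-2,2)$.

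\begin{example}\label{ex}
Assume {\bf (A)} and {\bf (H)}. Since $\int_0^\pi\sin^{2-a}\theta\,d\theta\geq2$ and $\int_0^\pi|\cos\theta|\sin^{1-a}\theta\,d\theta=2/(2-a)$, the function $b$ is positive whenever
$$
\max|f'|<(2-a)^2\min f\,.
$$
In this case~\eqref{LL} holds for every $g$. In particular, it holds if $f$ is constant.
\end{example}

\section{Proof of Theorems~\ref{main} and~\ref{main2}}\label{secproof}

We join the data to constant ones through the path
$$
(f_\lambda,g_\lambda)=
\begin{cases}
(1\,,\ 1-2\lambda+2\lambda g) & 0\leq\lambda\leq1/2\\
(2-2\lambda+(2\lambda-1)f\,,\ g) & 1/2\leq\lambda\leq1\,,
\end{cases}
$$
and consider the equations
\begin{equation}\label{hom}
g_\lambda(\varphi)\,u^{1+a}\,(u^2+u'^2)^{\frac{q-2}{2}}\,(u''+u)=f_\lambda(t)\,.
\end{equation}
Condition~\eqref{LL} is linear in $f$ and holds for $f\equiv1$. Hence, if it holds for $(f,g)$, it holds for every $(f_\lambda,g_\lambda)$.

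In the variables $z=(\log u,u'/u)\in\R^2$, equation~\eqref{hom} becomes $z'=F(t,z,\lambda)$, namely
$$
z_1'=z_2\,,\qquad
z_2'=-1-z_2^2+\frac{f_\lambda(t)}{g_\lambda(t+\arctan z_2)}\,e^{-(a+q)z_1}(1+z_2^2)^{1-q/2}\,.
$$
We use the following continuation theorem of Capietto, Mawhin and Zanolin~\cite{CMZ}. {\sl Let $F$ be continuous and $2\pi$-periodic in $t$, with $F(t,z,0)=F_0(z)$. Suppose that all the $2\pi$-periodic solutions of $z'=F(t,z,\lambda)$, $\lambda\in[0,1]$, take values in a fixed open ball $B$, and that $\deg(F_0,B,0)\neq0$. Then $z'=F(t,z,1)$ has a $2\pi$-periodic solution.}

In our case the only zero of $F_0$ is the origin, where the Jacobian determinant is $a+q>0$. Both theorems are thus reduced to an a priori bound. Section~\ref{prel} describes the large solutions, and the bound is proved in Section~\ref{priori}.

\subsection{Preliminary lemmas on large solutions}\label{prel}

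The letters $c,C$ denote positive constants depending only on $a,q,f,g$, and $X\asymp Y$ means $cY\leq X\leq CY$. For a solution of~\eqref{hom} we set
$$
r=\sqrt{u^2+u'^2}\,,\qquad \alpha=\arctan(u'/u)\,,
$$
so that $u=r\cos\alpha$ and $\varphi=t+\alpha$. Since $rr'=u'(u''+u)$ and $r^2\varphi'=u(u''+u)$, we have
\begin{equation}\label{id}
g_\lambda(\varphi)\,r^{q-1}r'=f_\lambda(t)\,u^{-a-1}u'\,,\qquad
g_\lambda(\varphi)\,r^{q}\varphi'=f_\lambda(t)\,u^{-a}\,.
\end{equation}
The second identity is equivalent to~\eqref{hom}. By the first one, $r'$ and $u'$ have the same sign. In particular $u'=0$ at a maximum point of $r$, whence $|u'|\leq\max u$. It is therefore enough to bound $u$ from above and away from zero.

An {\em arc} of $u$ is a compact interval with $u'=0$ at the endpoints and $u'\neq0$ in the interior. We denote by $\Theta$ its length, and by $w<L$ the values of $u$ at its endpoints. A sequence of arcs, belonging to solutions $u_n$ of~\eqref{hom} with $\lambda=\lambda_n$, is {\em large} if
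$$
L\to+\infty\,,\qquad w\to0\,,\qquad w^aL^q\asymp1\,.
$$
The index $n$ will usually be omitted.

\begin{lemma}\label{elastic}
Suppose that $\max u_n\to+\infty$ (respectively, $\min u_n\to0$), and fix an integer $N$. For $n$ large, a point of absolute maximum (respectively, minimum) of $u_n$ is followed by $N$ consecutive arcs. Each of these $N$ sequences of arcs is large.
\end{lemma}

\proof
At a critical point we have
$$
u''=u\Big(\frac{f_\lambda(t)}{g_\lambda(t)}\,u^{-a-q}-1\Big)\,.
$$
So there are constants $0<c_0<c_1$ such that $u''<0$ at the critical points with $u>c_1$, and $u''>0$ at those with $u<c_0$. Such points are isolated among the critical points and, by periodicity, each of them is the left endpoint of an arc.

On any arc, $u''\geq0$ where $u=w$, and $u''\leq0$ where $u=L$. Hence $w\leq c_1$ and $L\geq c_0$. As $r=u$ at the endpoints, integrating the first identity in~\eqref{id} gives
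$$
L^q-w^q\asymp w^{-a}-L^{-a}\,.
$$
Thus a sequence of arcs is large as soon as $L\to+\infty$ or $w\to0$. In this case the right endpoint starts a new arc for $n$ large, and we conclude by induction.
\cvd

We now fix a large sequence of arcs. Replacing $u(t)$, $f(t)$, $g(\varphi)$ with $u(-t)$, $f(-t)$, $g(-\varphi)$ if necessary, we may assume that $u$ increases on the arc $[t_0,t_0+\Theta]$. Up to a subsequence and to translations by multiples of $2\pi$, we have $t_0\to\tau$ and $\lambda_n\to\bar\lambda$. We write $\bar f=f_{\bar\lambda}$ and $\bar g=g_{\bar\lambda}$.

We normalize the solution both by its minimum and by its maximum on the arc, setting
$$
\ee=\frac wL\,,\qquad s=\frac uw\in[1,1/\ee]\,,\qquad x=\frac uL=\ee s\,,\qquad R=\frac rL\,.
$$
All quantities are regarded as functions of $s$. We have $x\leq R\leq1$, $R(1)=\ee$ and $R(1/\ee)=1$. By~\eqref{id},
\begin{equation}\label{R}
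\frac{d}{ds}R^q=a\,k(s)\,s^{-a-1}\,,\qquad
k(s)=\frac{q}{a\,w^aL^q}\,\frac{f_\lambda(t)}{g_\lambda(\varphi)}\asymp1\,.
\end{equation}
In particular $R^q\geq cP$, where
$$
P(s)=1-s^{-a}\,.
$$
Since $dt/ds=\ee(R^2-x^2)^{-1/2}$, we also have
\begin{equation}\label{time}
t-t_0=\arcsin x-\arcsin\ee+\ee\int_1^sD\,,\qquad \varphi=t+\arccos\frac xR\,,
\end{equation}
where
$$
D=\frac1{\sqrt{R^2-x^2}}-\frac1{\sqrt{1-x^2}}\geq0\,.
$$
Taking $s=1/\ee$, we obtain the exact formula
\begin{equation}\label{Theta}
\Theta-\frac\pi2=\ee\int_1^{1/\ee}D\,ds-\arcsin\ee\,.
\end{equation}

\begin{lemma}\label{bounds}
For $n$ large and $1<s\leq2$,
\begin{equation}\label{inner}
R^q\asymp\ee^q+s-1\,,\qquad R^2-x^2\asymp R^{2-q}(s-1)\,.
\end{equation}
For $n$ large and $2\leq s<1/\ee$,
\begin{equation}\label{outer}
1-R\leq Cs^{-a}(1-x)\,,\quad R^2-x^2\geq c(1-x)\,,\quad D\leq \frac{Cs^{-a}}{\sqrt{1-x}}\,.
\end{equation}
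\end{lemma}

\proof
For $s\leq2$, equation~\eqref{R} gives $R^q-\ee^q\asymp s-1$, while $0\leq x^q-\ee^q\leq C\ee^q(s-1)$. Hence $R^q-x^q\asymp s-1$. As $1-y^2\asymp1-y^q$ for $y=x/R\in[0,1]$, we get~\eqref{inner}.

For $s\geq2$, integrating~\eqref{R} from $s$ to $1/\ee$ gives $1-R^q\leq Cs^{-a}(1-x^a)$, which implies the first estimate in~\eqref{outer}. Moreover $R\geq c_2$, for a constant $c_2>0$. If $x\leq c_2/2$, then $R-x\geq c_2/2$. If $x>c_2/2$, then $s^{-a}\leq C\ee^a$, so that $1-R\leq(1-x)/2$ and $R-x\geq(1-x)/2$. This proves the second estimate. The third one follows from $D\leq\frac12(1-R^2)(R^2-x^2)^{-3/2}$.
\cvd

The next lemma identifies the two limit profiles. At the scale $L$ the solution looks like $\sin(t-\tau)$, and at the scale $w$ its shape does not depend on the data.

\begin{lemma}\label{profile}
One has $t-t_0-\arcsin x\to0$ uniformly on the arc, and in particular $\Theta\to\pi/2$. Moreover, $R^q(s)\to P(s)$ for every fixed $s>1$, and
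\begin{equation}\label{balance}
w^aL^q\to\frac{q\,\bar f(\tau)}{a\,\bar g(\tau+\pi/2)}\,.
\end{equation}
\end{lemma}

\proof
By Lemma~\ref{bounds} and $\ee\leq R\leq1$,
$$
\ee\int_1^2D\,ds\leq C\ee^{\min\{1,q/2\}}\,,\qquad
\ee\int_2^{1/\ee}D\,ds\leq C\int_0^1\frac{\min\{1,(\ee/x)^a\}}{\sqrt{1-x}}\,dx\,.
$$
Both terms tend to zero, so the first assertion follows from~\eqref{time}.

For fixed $s>1$ we have $x\to0$ and $R^q\geq cP(s)$. Hence $t\to\tau$ and $\varphi\to\tau+\pi/2$. Therefore $k(s)-\kappa\to0$, where
\begin{equation}\label{kappa}
\kappa=\frac{q}{a\,w^aL^q}\,\frac{f_\lambda(t_0)}{g_\lambda(t_0+\pi/2)}\asymp1\,.
\end{equation}
Integrating~\eqref{R} over $[1,1/\ee]$ and using dominated convergence, we find $\kappa\to1$, which is~\eqref{balance}. Integrating over $[1,s]$, we then find $R^q(s)\to P(s)$.
\cvd

\subsection{The a priori bound}\label{priori}

\begin{proposition}\label{apb}
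Under the assumptions of Theorem~\ref{main} or of Theorem~\ref{main2}, there is a constant $C$ such that every solution of~\eqref{hom}, with $\lambda\in[0,1]$, satisfies $1/C\leq u\leq C$.
\end{proposition}

\proof
Otherwise there are solutions $u_n$ with $\max u_n\to+\infty$ or $\min u_n\to0$. Lemma~\ref{elastic} provides five consecutive large arcs, and by Lemma~\ref{profile} their lengths $\Theta_j$ tend to $\pi/2$. The translate by $2\pi$ of their initial point is a critical point of $u_n$, so it must be the end of the fourth arc. Hence
\begin{equation}\label{sum}
\sum_{j=1}^4\Big(\Theta_j-\frac\pi2\Big)=0\,.
\end{equation}
We will contradict this equality by means of two claims on a large sequence of arcs. They are stated with the notation of Section~\ref{prel}, and their proofs are postponed to Section~\ref{claims}.

\begin{claim}\label{first}
For $n$ large, $\Theta>\pi/2$ if $\sigma>1$, and $\Theta<\pi/2$ if $\sigma<1$.
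\end{claim}

\begin{claim}\label{second}
Assume {\bf (H)} and set $h(\theta)=\bar f(\tau+\theta)$. Then
$$
\bar g\big(\tau+\tfrac\pi2\big)L^{a+q}\Big(\Theta-\frac\pi2\Big)\to
-\frac qa\int_0^{\pi/2}\big[(2-a)h(\theta)\sin\theta-h'(\theta)\cos\theta\big]\sin^{1-a}\theta\,d\theta\,.
$$
\end{claim}

If $\sigma\neq1$, the four terms in~\eqref{sum} have the same strict sign by Claim~\ref{first}, and we have a contradiction.

Assume now {\bf (H)} and~\eqref{LL}. Up to a subsequence, the two minimum points of $u_n$ converge to $\tau$ and $\tau+\pi$, modulo $2\pi$. The two maximum points converge to $\tau\pm\pi/2$. Let $L_\pm$ be the corresponding maximum values, and put $g_\pm=\bar g(\tau\pm\pi/2)$.

We apply~\eqref{balance} to the two arcs which meet at the minimum point near $\tau$, where $u_n=w$. This gives
$$
g_\pm L_\pm^q=\Lambda\,(1+o(1))\,,\qquad \Lambda=\frac qa\,\bar f(\tau)\,w^{-a}\,.
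$$
Since $\sigma=1$ means $(a+q)/q=a$, we deduce
$$
g_\pm^{-1}L_\pm^{-a-q}=\Lambda^{-a}g_\pm^{a-1}(1+o(1))\,.
$$

Let $\bar b$ be the function $b$ associated with $\bar f$. For the two arcs with maximum $L_+$, Claim~\ref{second} applies with $h(\theta)=\bar f(\tau+\theta)$ and, after reflection, with $h(\theta)=\bar f(\tau+\pi-\theta)$. The two integrals add up to $\bar b(\tau)$. In the same way, the two arcs with maximum $L_-$ give $\bar b(\tau+\pi)$. Multiplying~\eqref{sum} by $\Lambda^a$ and passing to the limit, we obtain
$$
g_+^{a-1}\,\bar b(\tau)+g_-^{a-1}\,\bar b(\tau+\pi)=0\,.
$$
This contradicts~\eqref{LL} for the pair $(\bar f,\bar g)$.
\cvd

\subsection{Proof of Claims~\ref{first} and~\ref{second}}\label{claims}

By Lemma~\ref{profile}, for every fixed $s>1$ we have $D(s)\to D_0(s)$, where
$$
D_0=P^{-1/q}-1>0\,.
$$
We set $I=\int_1^{+\infty}D_0\,ds$. This integral is finite exactly when $a>1$ and $q>1$. If $\sigma=1$, then $(s^a-1)^{1/a}-s$ is a primitive of $D_0$, so that $I=1$. Since $D_0$ is strictly decreasing in $q$, it follows that
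\begin{equation}\label{I}
I\in(1,+\infty]\ \text{ if }\sigma>1\,,\qquad I=1\ \text{ if }\sigma=1\,,\qquad I<1\ \text{ if }\sigma<1\,.
\end{equation}

\medbreak

\noindent{\it Proof of Claim~\ref{first}.}
If $\sigma>1$, then~\eqref{Theta} and Fatou's lemma give
$$
\liminf_n\frac{\Theta-\pi/2}{\ee}\geq I-1>0\,.
$$
If $\sigma<1$, then $a>1$ and $q>1$. By Lemma~\ref{bounds},
\begin{equation}\label{dom}
\begin{array}{c}
D\leq C(s-1)^{-\max\{1/2,\,1/q\}}\ \text{ on }(1,2]\,,\qquad D\leq Cs^{-a}\ \text{ on }[2,1/(2\ee)]\,,\\[3mm]
\displaystyle\int_{1/(2\ee)}^{1/\ee}D\,ds\leq C\ee^{a-1}\,.
\end{array}
\end{equation}
By dominated convergence, $(\Theta-\pi/2)/\ee\to I-1<0$.
\cvd

When $\sigma=1$ the term of order $\ee$ vanishes, and we need a rate for the convergence of $D$ to $D_0$.

\begin{lemma}\label{rate}
Assume {\bf (H)}. For $n$ large,
$$
\int_1^2|D-D_0|\,ds\leq C\ee\,,\qquad
|D-D_0|\leq\frac{C\ee s^{1-a}}{\sqrt{1-x}}\quad\text{for }2\leq s<1/\ee\,.
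$$
\end{lemma}

\proof
Recall that $1<a<2<q$. The bounds~\eqref{dom} only require $a,q>1$, and they show that $\int_1^{1/\ee}D\,ds\leq C$. So~\eqref{time} gives $|t-t_0|\leq Cx$ and $|\varphi-t_0-\pi/2|\leq Cx/R$. The functions $f_\lambda$ and $g_\lambda$ are uniformly Lipschitz continuous. Therefore, with $\kappa$ as in~\eqref{kappa},
$$
|k-\kappa|\leq Cx/R\leq C\ee s\,P^{-1/q}\,.
$$
The function $s^{-a}P^{-1/q}$ is integrable on $(1,+\infty)$. Integrating~\eqref{R} over $[1,1/\ee]$, we thus get $1-\ee^q=\kappa(1-\ee^a)+O(\ee)$. Hence $\kappa=1+O(\ee)$ and
$$
|k-1|\leq C\ee s\,P^{-1/q}\,.
$$
We integrate~\eqref{R} again, starting from $1$ when $s\leq2$, and from $1/\ee$ when $s\geq2$. The result is
\begin{equation}\label{RP}
|R^q-P|\leq
\begin{cases}
\ee^q+C\ee P^{1-1/q} & 1\leq s\leq2\\[1mm]
\ee^a+C\ee s^{1-a}\leq C\ee s^{1-a} & 2\leq s\leq1/\ee\,.
\end{cases}
\end{equation}

On the interval $0<s-1\leq\ee^q$, estimate~\eqref{inner} gives $D\leq C\ee^{q/2-1}(s-1)^{-1/2}$, while $D_0\leq C(s-1)^{-1/q}$. Both integrals over this interval are $O(\ee^{q-1})$, hence $O(\ee)$.

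On the interval $\ee^q\leq s-1\leq1$ we have $\ee\leq CP^{1/q}$. By~\eqref{inner}, $R^q\asymp P$ and $R^2-x^2\asymp P^{2/q}$. By~\eqref{RP}, $|R^2-x^2-P^{2/q}|\leq C\ee P^{1/q}$. It follows that $|D-D_0|\leq C\ee P^{-2/q}$. The function $P^{-2/q}$ is integrable on $(1,2)$ because $q>2$, and the first estimate is proved.

Let now $s\geq2$. If $x\geq1/2$, the second estimate follows from~\eqref{outer} and $D_0\leq Cs^{-a}$. If $x\leq1/2$, we write
$$
D=\frac{1-R^2}{\sqrt{R^2-x^2}\,\sqrt{1-x^2}\,\big(\sqrt{R^2-x^2}+\sqrt{1-x^2}\big)}\,.
$$
By~\eqref{outer}, the denominator is bounded away from zero and equals $R(1+R)+O(x^2)$. Hence
$$
|D-(R^{-1}-1)|\leq C(1-R)x^2\leq C\ee s^{1-a}\,.
$$
Finally, $|R^{-1}-P^{-1/q}|\leq C\ee s^{1-a}$ by~\eqref{RP}.
\cvd

\noindent{\it Proof of Claim~\ref{second}.}
By~\eqref{Theta}, \eqref{I} and the first estimate in Lemma~\ref{rate},
$$
\frac{\Theta-\pi/2}{\ee^a}=\int_{2\ee}^1\frac{D-D_0}{\ee^a}\,dx-\ee^{1-a}\int_{1/\ee}^{+\infty}D_0\,ds+O(\ee^{2-a})\,,
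$$
where the first integrand is evaluated at $s=x/\ee$. By the second estimate in Lemma~\ref{rate}, this integrand is dominated by $Cx^{1-a}(1-x)^{-1/2}$, which is integrable on $(0,1)$.

Let us compute its limit for a fixed $x\in(0,1)$. We have $R\to1$ by~\eqref{outer}. By Lemma~\ref{profile} and~\eqref{time}, $t\to\tau+\arcsin x$ and $\varphi\to\tau+\pi/2$. Thus $k\to h(\arcsin x)/h(0)$, and~\eqref{R} gives
$$
\frac{1-R}{\ee^a}\to m(x):=\frac{a}{q\,h(0)}\int_x^1h(\arcsin\xi)\,\xi^{-a-1}\,d\xi\,.
$$
Consequently $\ee^{-a}D\to m(x)(1-x^2)^{-3/2}$, while $\ee^{-a}D_0\to x^{-a}/q$. Moreover, $\ee^{1-a}\int_{1/\ee}^{+\infty}D_0\,ds\to1/(q(a-1))$. We conclude that $(\Theta-\pi/2)/\ee^a$ converges to
$$
\ell=\lim_{\eta\to0^+}\left[\int_\eta^1\frac{m(x)}{(1-x^2)^{3/2}}\,dx-\frac{\eta^{1-a}}{q(a-1)}\right].
$$
We integrate by parts, using the primitive $x(1-x^2)^{-1/2}$ of $(1-x^2)^{-3/2}$. Notice that $m(x)=O(1-x)$ as $x\to1$, and $\eta\,m(\eta)=\eta^{1-a}/q+O(\eta^{2-a})$. Since $a/q=a-1$, we find
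$$
h(0)\,\ell=\lim_{\eta\to0^+}\left[(a-1)\int_{\arcsin\eta}^{\pi/2}h(\theta)\sin^{-a}\theta\,d\theta-h(0)\,\eta^{1-a}\right].
$$
Now $(a-1)\sin^{-a}\theta=-(\cos\theta\sin^{1-a}\theta)'-(2-a)\sin^{2-a}\theta$. A second integration by parts gives
$$
h(0)\,\ell=-\int_0^{\pi/2}\big[(2-a)h(\theta)\sin\theta-h'(\theta)\cos\theta\big]\sin^{1-a}\theta\,d\theta\,.
$$
The claim follows from $\ee^aL^{a+q}=w^aL^q$ and~\eqref{balance}.
\cvd

\section{The Euclidean problem on the critical curve}\label{seccrit}

We now take $g\equiv1$ and $\sigma=1$, so that $a>1$ and $q>1$. The two halves of the critical curve behave in opposite ways. On the first one, no condition on the shape of $f$ is needed.

\begin{theorem}\label{yes}
Assume {\bf (A)}, $g\equiv1$, $\sigma=1$ and $q<2$. If $f$ is of class $C^1$, then equation~\eqref{eq} has at least one solution.
\end{theorem}

On the second half there are real analytic data without solutions.

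\begin{theorem}\label{no}
Let $p<0$, $q\geq2$, $\sigma=1$ and $g\equiv1$. If $\delta>0$ is small enough and
$$
f(t)=\frac1{\delta^2+\sin^2t}\,,
$$
then equation~\eqref{eq} has no solution.
\end{theorem}

Solutions are smooth when the data are smooth. So Theorem~\ref{class} holds also in the smooth category, and it follows at once from Theorems~\ref{main}, \ref{yes} and~\ref{no}.

For $q=2$, Theorem~\ref{no} is a case of the known obstruction of~\cite{ACW,CW}. For $q>2$ the corresponding identity contains a term of the wrong sign, and the main task is to control it.

\subsection{Proof of Theorems~\ref{yes} and~\ref{no}}

We keep the notation $r,\alpha,\varphi$ of Section~\ref{prel}. The identities~\eqref{id}, with $\lambda=1$, imply
\begin{equation}\label{logder}
\frac{u'}{u}=\tan\alpha\,,\qquad \frac{r'}{r}=\varphi'\tan\alpha\,.
\end{equation}
The first lemma is the well-known passage to the polar body (cf.~\cite{LW}). We include the proof, since both weights are involved.

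\begin{lemma}\label{polar}
Assume {\bf (A)}. If~\eqref{eq} has a solution for the data $(p,q,f,g)$, then it has a solution for the data $(-q,-p,g,f)$.
\end{lemma}

\proof
By~\eqref{id}, $\varphi$ is an increasing $C^1$ diffeomorphism of $\R$, with $\varphi(t+2\pi)=\varphi(t)+2\pi$. Define $u_*(\varphi(t))=1/r(t)$. By~\eqref{logder} we have $u_*'/u_*=-\tan\alpha$, which is a $C^1$ function of $\varphi$. So $u_*$ is of class $C^2$, and the quantities associated with it at the point $\varphi(t)$ are
$$
\alpha_*=-\alpha(t)\,,\qquad\varphi_*=t\,,\qquad r_*=1/u(t)\,.
$$
The second identity in~\eqref{id} becomes $f(\varphi_*)\,r_*^{a}\,\varphi_*'=g\,u_*^{-q}$, which is the required equation.
\cvd

\noindent{\it Proof of Theorem~\ref{yes}.}
Here $a>2$, so the data $(-q,a,1,f)$ satisfy {\bf (A)} and {\bf (H)}. Their right-hand side is constant, hence~\eqref{LL} holds by Example~\ref{ex}. Theorem~\ref{main2} gives a solution for these data, and Lemma~\ref{polar} gives one for $(p,q,f,1)$.
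\cvd

We turn to nonexistence. For a solution with $g\equiv1$, consider the measure
$$
d\mu=f\,u^{-a}\,dt=r^q\varphi'\,dt\,.
$$

\begin{lemma}\label{poho}
Assume {\bf (A)}, $g\equiv1$, $\sigma=1$ and $f\in C^1$. Every solution satisfies
$$
(2-a)\int_0^{2\pi}(\cos^2\varphi-\sin^2t)\,d\mu=-\int_0^{2\pi}\frac{f'}{f}\,\sin t\cos t\,d\mu\,.
$$
\end{lemma}

\proof
We integrate over a period the derivatives of $fu^{-a}\sin2t$ and of $r^q\sin2\varphi$. By~\eqref{logder},
$$
\int_0^{2\pi}\Big(2\cos2t+\frac{f'}f\sin2t-a\sin2t\tan\alpha\Big)d\mu=0\,,
$$
$$
\int_0^{2\pi}\big(2\cos2\varphi+q\sin2\varphi\tan\alpha\big)\,d\mu=0\,.
$$
Divide the first equality by $a$ and the second by $q$, and subtract. Since $\alpha=\varphi-t$, we have $(\sin2\varphi+\sin2t)\tan\alpha=\cos2t-\cos2\varphi$. Using also $2/q-1=1-2/a$, we arrive at
$$
\int_0^{2\pi}\Big[(2-a)(\cos2\varphi+\cos2t)+\frac{f'}f\sin2t\Big]d\mu=0\,,
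$$
which is the assertion.
\cvd

\noindent{\it Proof of Theorem~\ref{no}.}
For the given $f$, the right-hand side in Lemma~\ref{poho} is positive. This settles the case $a=q=2$. Let then $1<a<2<q$. The identity takes the form
\begin{equation}\label{W}
\int_0^{2\pi}(W-\cos^2\varphi)\,d\mu=0\,,\qquad
W(t)=\sin^2t+\frac2{2-a}\,\frac{\sin^2t\,\cos^2t}{\delta^2+\sin^2t}\,.
\end{equation}
Notice that $W\geq1$ wherever $|\sin t|\geq\delta$. Fix $M\geq2$ such that
\begin{equation}\label{M}
\int_{-M}^M\frac{2y^2}{(1+y^2)^2}\,dy>(2-a)\int_{-M}^M\frac{dy}{1+y^2}\,.
\end{equation}
This is possible because both integrals tend to $\pi$ as $M\to+\infty$, and $2-a<1$. Put $J=[-M\delta,M\delta]$. We will show that, for $\delta$ small, every solution satisfies
\begin{equation}\label{goal}
\int_J(W-\cos^2\varphi)\,d\mu>0\,.
\end{equation}
As $f$ is $\pi$-periodic, the same inequality then holds on $J+\pi$. On the rest of the period the integrand is nonnegative, so~\eqref{W} is impossible.

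Suppose that~\eqref{goal} fails for a sequence of solutions with $\delta\to0$. In the remainder of the proof, the constants $c,C$ are independent of the element of the sequence. Set
$$
w=\min_Ju\,,\qquad L=\max_Jr\,.
$$
On $J$ we have $f\asymp\delta^{-2}$ and $w\leq u\leq w+2M\delta L$. Up to a subsequence, one of the following two cases occurs.

\medbreak

{\em Case 1: $\delta L/w\to0$.} Then $u/w\to1$ uniformly on $J$. Substituting $t=\delta y$, we get
$$
\delta w^a\int_J(W-1)\,d\mu\to\int_{-M}^M\Big(\frac2{2-a}\,\frac{y^2}{1+y^2}-1\Big)\frac{dy}{1+y^2}\,.
$$
The limit is positive by~\eqref{M}. So~\eqref{goal} holds for $\delta$ small, a contradiction.

\medbreak

{\em Case 2: $w\leq C\delta L$.} Then $u\leq C\delta L$ on $J$. Since $W\geq1$ on $[3\delta/2,2\delta]$,
\begin{equation}\label{S}
\int_JW\,d\mu\geq cS\,,\qquad S=\delta^{-1-a}L^{-a}\,.
\end{equation}
On $J$ we have $\sin^2t\leq C\delta^2W$. From $|\cos\varphi|\leq\cos\alpha+|\sin t|$ we deduce
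$$
\cos^2\varphi\leq2u^2r^{-2}+C\delta^2W\,.
$$
In view of~\eqref{S}, we reach a contradiction if we prove that
\begin{equation}\label{small}
\int_Ju^2r^{-2}\,d\mu\leq C\delta S\,.
\end{equation}
Let $E=\{t\in J: r(t)\leq\sqrt\delta\,L\}$. Outside $E$,
$$
\int_{J\setminus E}u^2r^{-2}\,d\mu\leq\frac1{\delta L^2}\int_Jf\,u^{2-a}\,dt\leq C\delta^{-a}L^{-a}=C\delta S\,.
$$

Assume that $E$ is not empty. Then $J$ contains an interval on which $r\geq L/2$, with $r=L/2$ and $r=L$ at its endpoints. On this interval $u\leq C\delta L<r$, so $u'\neq0$. Integrating the first identity in~\eqref{id} over it, we obtain
\begin{equation}\label{Lw}
L^q\leq C\delta^{-2}w^{-a}\,.
\end{equation}

We next check that $u\leq2w$ on $E$. If $u'(t_*)=0$ for some $t_*\in J$, then $u''+u>0$ gives $u(t)\geq u(t_*)\cos(t-t_*)$ on $J$. Hence $u(t_*)\leq w/\cos(2M\delta)<3w/2$. Therefore, a point $t\in J$ with $u(t)>2w$ is joined to a point where $u=3w/2$ by a subinterval of $J$ on which $u$ is monotone. Integrating~\eqref{id} there and using~\eqref{Lw}, we find
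$$
r(t)^q\geq c\,\delta^{-2}w^{-a}\geq cL^q\,.
$$
So $t\notin E$ when $\delta$ is small, as required.

Finally, since $q>2$ and $\varphi$ increases by $2\pi$ over a period,
$$
\int_Eu^2r^{-2}\,d\mu=\int_Eu^2r^{q-2}\varphi'\,dt\leq8\pi w^2L^{q-2}\leq C\delta^{-2}w^{2-a}L^{-2}\leq C\delta S\,.
$$
We have used~\eqref{Lw}, and then $w\leq C\delta L$. This proves~\eqref{small} and the theorem.
\cvd

\section{Final remarks}\label{final}

The difference between the two halves of the critical curve is due to the choice $g\equiv1$. If the star body $Q$ is allowed to vary, as in the original formulation of~\cite{LYZ}, the whole curve becomes exceptional.

\begin{theorem}\label{general}
Let $p<0<q$. Equation~\eqref{eq} has a solution for every pair of smooth positive $2\pi$-periodic functions $f,g$ if and only if $\sigma\neq1$.
\end{theorem}

\proof
By Theorems~\ref{main} and~\ref{no}, it only remains to find a counterexample when $\sigma=1$ and $q<2$. Take $f\equiv1$ and $g(\varphi)=(\delta^2+\sin^2\varphi)^{-1}$, with $\delta$ small. By Lemma~\ref{polar}, a solution would give one for the data $(-q,a,g,1)$. Since $a>2$, this contradicts Theorem~\ref{no}.
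\cvd

Theorem~\ref{no} also shows that condition~\eqref{LL} cannot be dropped from Theorem~\ref{main2}. That condition is only sufficient, however, and we do not characterize the individual admissible densities when $\sigma=1$ and $q\geq2$. Our arguments are planar and use the positivity and the continuity of the data, so they leave open the cases of general measures and of higher dimensions.

\medbreak
\noindent Mathematics Subject Classification: 34C25, 34B16, 52A10

\medbreak
\noindent Keywords: $L_p$ dual Minkowski problem, periodic solutions, resonance, singularity, Landesman-Lazer condition, critical exponent.

\end{document}
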